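# Optimal typicality of the distance of random pure states from the maximally entangled states, and the $l_1$ norm of coherence of mixed states

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random pure state of two $N$-level systems lies at an almost fixed distance from the set of maximally entangled states. The usual proof, by Lévy's lemma, does not give the true probability of a deviation. We determine the exponent of this probability explicitly, and uniformly from just above the fluctuation scale $1/N$ to deviations of order one. We also prove a central limit theorem and a tail bound, valid in every dimension, that is governed by the exact variance. For small deviations of the scaled negativity the optimal constant in the exponent is $81\pi^4/1024$, about 93 times the constant of Bu, Singh, Zhang and Wu. We then answer the two questions left open in their work. We find the exact mean and variance of the $l_1$ norm of coherence for every induced measure, with the sharp threshold for its concentration. Finally, we prove that the $l_1$ norm of coherence of any mixed state is at least its relative entropy of coherence, as conjectured by Rana, Parashar and Lewenstein.

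## I. Introduction

Concentration of measure makes many properties of large quantum systems nearly independent of the state, entanglement being the best known example [1]. Bu, Singh, Zhang and Wu [2] studied in this way the distance of a Haar random state on $\mathbb C^N\otimes\mathbb C^N$ from the maximally entangled states. They computed averages and applied Lévy's lemma. For the scaled negativity, their bound on the probability of a deviation $\varepsilon$ is $2\exp[-16(N-1)^2\varepsilon^2/(9\pi^3\ln2)]$. The limiting average is known exactly [3], and there are finite-size formulas for low moments [4,5]. Datta [4] observed numerically that the distribution is close to Gaussian.

Less is known about the tails. Nonrigorous Coulomb gas calculations give the large deviations of the purity and of Rényi entropies [6]. The closest such calculation is that of Nadal and Majumdar [7], who treated the sum of the singular values of an unnormalized Gaussian matrix. The limiting variance found below is implicit in their work. On the rigorous side, Kabluchko, Prochno and Thäle [8] proved a large deviation principle for the spectrum on Schatten spheres. For a deviation of fixed size, it expresses our exponent as a variational problem. The related volume asymptotics of intersections of Schatten balls are the subject of a recent preprint [9], which we have not compared with our results in detail. Here we solve the variational problem and prove that its solution remains the exact exponent for all deviations much larger than $1/N$, a range that a large deviation principle does not reach. We also obtain a bound for each finite $N$.

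Similar questions arise in the resource theory of coherence [10]. The average relative entropy of coherence is known for pure and mixed states [11]. For the $l_1$ norm, Ref. [2] treats pure states, and Ref. [3] gives the leading asymptotics for the Hilbert-Schmidt measure. Reference [2] closes by asking for the average over mixed states, and whether $C_{l_1}\ge\max\{C_r,2^{C_r}-1\}$ holds for them. Rana, Parashar, Winter and Lewenstein [12] proved $C_{l_1}\ge2^{C_r}-1$. They obtained the conjectured inequality $C_{l_1}\ge C_r$ [13] in special cases, and in general only up to a factor $\ln2$. We know of no later proof, and we give one here.

Section II collects our tools. Section III contains the main result, on the distance from the maximally entangled states. Section IV treats the $l_1$ norm of coherence of random mixed states, and Sec. V proves the conjecture. We conclude in Sec. VI.

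## II. Preliminaries

Throughout, $N\ge2$ and $\|\cdot\|_p$ is the Schatten norm. The letter $C$ denotes absolute constants, and $C_\delta$ denotes constants depending only on $\delta$.

*Measures of distance.* A state $\psi$ with Schmidt coefficients $\lambda_i$ has maximal overlap $f=N^{-1/2}\sum_i\sqrt{\lambda_i}$ with the maximally entangled states. Its Bures, trace and Hilbert-Schmidt distances from that set, and its negativity divided by the maximal value, are [2]
$$\mathscr D_{\rm B}^2=2(1-f),\qquad \mathscr D_{\rm Tr}^2=2\mathscr D_{\rm HS}^2=4(1-f^2),\qquad \mathcal N^s=\frac{Nf^2-1}{N-1}.\tag{1}$$
It therefore suffices to study $f$.

*Random states (see [14]).* Let $G$ be an $N\times N$ matrix of independent standard complex Gaussians, and let $R=\|G\|_2$. Then $G/R$ is a Haar random state independent of $R$, and $f=\|G\|_1/(\sqrt NR)$. We have $\mathbb ER^2=N^2$, $\mathbb ER^{-2}=1/(N^2-1)$ and $\mathbb E\|G\|_\infty^2\le CN$. The singular values $y_i$ of $G/\sqrt N$ have density
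$$Z_N^{-1}\Delta(y)\,e^{-N\sum_iy_i^2},\qquad \Delta(y)=\prod_{i<j}(y_i^2-y_j^2)^2\prod_i2y_i,\tag{2}$$
where $Z_N=N^{-N^2}\prod_{j=1}^Nj!(j-1)!=e^{-3N^2/2+O(N\ln N)}$.

*Gaussian inequalities (see [15,16]).* Put $\langle A,B\rangle=\operatorname{Re}\operatorname{Tr}A^\dagger B$ and $G_q=qG+\sqrt{1-q^2}\,G'$, where $G'$ is an independent copy of $G$. Locally Lipschitz functions with square integrable gradients satisfy
$$\operatorname{Cov}(\varphi(G),Y(G))=\frac12\int_0^1\mathbb E\langle\nabla\varphi(G),\nabla Y(G_q)\rangle\,dq.\tag{3}$$
An $L$-Lipschitz function $Y$ thus has variance at most $L^2/2$. In particular, $r=\mathbb ER$ obeys $1-1/(2N^2)\le r/N\le1$.

Let $\tilde G$ have the law of $G$ reweighted by $e^{uY}$. The logarithmic Sobolev and Talagrand inequalities give a coupling with
$$\mathbb E\|G-\tilde G\|_2^2\le u^2L^2/4.\tag{4}$$

*The Gärtner-Ellis theorem (see [17]).* Suppose that $a_N\to\infty$ and $a_N^{-2}\ln\mathbb Ee^{ta_NX_N}\to\sigma^2t^2/2$ for all real $t$. Then, for any $b_N\to1$,
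$$a_N^{-2}\ln\Pr\{\pm X_N\ge a_Nb_N\}\to-1/(2\sigma^2).$$
The limit is $-\infty$ if $\sigma=0$.

*Logarithmic energy (see [18]).* For a compactly supported probability measure $\nu$ on $[0,\infty)$ with square integrable density, put $V_\nu(y)=\int\ln|y^2-z^2|\,d\nu(z)$ and $\Sigma(\nu)=\int V_\nu\,d\nu$. Two such measures satisfy
$$\Sigma(\nu')\le2\int V_\nu\,d\nu'-\Sigma(\nu),\tag{5}$$
with equality only if $\nu'=\nu$.

*Quantum coherence (see [10]).* In a fixed basis, $C_{l_1}(\rho)=\sum_{i\ne j}|\rho_{ij}|$ and $C_r(\rho)=S(\rho^{\rm(d)})-S(\rho)$. Here $\rho^{\rm(d)}$ is the diagonal part of $\rho$, and $S$ is the von Neumann entropy in bits.

## III. Optimal typicality of the distance from the set of maximally entangled states

Let $x_0=8/(3\pi)$ and $x_c=\sqrt6/\pi$. We define a function $I$ on $(0,1)$ in three pieces. For $0<x\le x_c$,
$$I(x)=\frac12-2\ln\frac{\pi x}2.\tag{6}$$
For $x_c\le x\le x_0$, with parameter $p\in[0,1]$,
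$$x=\frac{2(4-p)}{\pi\sqrt{9-3p}},\qquad I=\ln\Big(1-\frac p3\Big)+\frac p3+\frac{p^2}6.\tag{7}$$
For $x_0<x<1$, with parameter $k\in(0,1)$,
$$x=\frac{\mathsf K\,(2M-D)}{\pi\sqrt M},\qquad I=\frac12+\ln\frac{4M}{k^2}+\frac{M-h}D.\tag{8}$$
Here $\mathsf K,\mathsf E$ are the complete elliptic integrals of modulus $k$, and
$$h=1-\frac{k^2}2,\qquad D=h-\frac{\mathsf E}{\mathsf K},\qquad M=\frac h3+\frac{k^4}{24D}.$$
Proposition 4 shows that $I$ is well defined.

Write $m_N=\mathbb Ef$ and $v_N=\operatorname{Var}f$. Let $P_N(x)$ be $\Pr\{f\le x\}$ for $x<x_0$ and $\Pr\{f\ge x\}$ for $x>x_0$.

**Theorem 1 (Optimal typicality).**

(a) *As $N\to\infty$, $N^2v_N\to2/(9\pi^2)$, and $N(f-x_0)$ converges in law to a centered Gaussian with this variance.*

(b) *For every $N\ge2$, every $\varepsilon>0$ and either sign,*
$$\Pr\{\pm(f-m_N)\ge\varepsilon\}\le\exp\Big[-\frac{\varepsilon^2}{2v_N}\big(1-N^{-2}-C\sqrt\varepsilon\big)\Big].$$

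(c) *For every $\delta>0$ there is a $C_\delta$ such that, whenever $\delta\le x\le1-\delta$ and $N|x-x_0|\ge C_\delta$,*
$$e^{-(1+\delta)N^2I(x)}\le P_N(x)\le e^{-(1-\delta)N^2I(x)}.$$
*Moreover, $I(x_0+\varepsilon)\sim9\pi^2\varepsilon^2/4$ as $\varepsilon\to0$.*

We estimate small and large deviations by different methods. Their ranges of validity overlap, and comparing them identifies the variance.

### A. The average value

The limit of $m_N$ is known [3], but we need a rate.

**Proposition 2.** $m_N=x_0+O(N^{-2}\ln N)$.

*Proof.* In terms of Laguerre polynomials, $\mathbb E\|G\|_1=\sum_{l<N}\int_0^\infty\sqrt\xi\,L_l(\xi)^2e^{-\xi}d\xi$. Insert $L_l=\sum_j(-1)^j\binom{1/2}jL^{(1/2)}_{l-j}$. The polynomials $L_l^{(1/2)}$ are orthogonal for the weight $\sqrt\xi e^{-\xi}$, with squared norms $\Gamma(l+3/2)/l!$. Summing over $l$ gives
$$\mathbb E\|G\|_1=\frac23\sum_{j<N}c_j\frac{\Gamma(N-j+3/2)}{\Gamma(N-j)},\qquad c_j=\binom{1/2}j^2=O(j^{-3}).$$
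Uniformly in $j<N$, the ratio of gamma functions equals
$$N^{3/2}+\Big(\frac38-\frac32j\Big)N^{1/2}+O\big((1+j)^2N^{-1/2}\big).$$
Gauss's summation theorem gives $\sum_{j\ge0}c_j=4/\pi$ and $\sum_{j\ge0}jc_j=1/\pi$, so the terms of order $N^{1/2}$ cancel. Hence $\mathbb E\|G\|_1=x_0N^{3/2}+O(N^{-1/2}\ln N)$. By independence, $m_N=\mathbb E\|G\|_1/(\sqrt Nr)$. ∎

### B. Small deviations

For $x\in[0,1]$ define the 2-Lipschitz function
$$Y=R(f-x)=\|G\|_1/\sqrt N-x\|G\|_2.$$
Its sign is that of $f-x$. With $\sigma_N^2=N^2v_N$, independence of $R$ and $f$ gives
$$\mathbb EY=-r(x-m_N),\qquad\operatorname{Var}Y=\sigma_N^2+(x-m_N)^2\operatorname{Var}R.\tag{9}$$
Taking $x=m_N$ shows that $\sigma_N^2\le2$.

The use of Eq. (3) for normal approximation goes back to Chatterjee [19]. The difficulty here is that the gradient of the trace norm is discontinuous at singular matrices.

**Proposition 3.** *For all $N\ge2$, $x\in[0,1]$ and real $u$,*
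$$\Big|\ln\mathbb Ee^{u(Y-\mathbb EY)}-\frac{u^2}2\operatorname{Var}Y\Big|\le Cu^2\sqrt{|u|/N}.$$

*Proof.* Let $\Theta(G)=\frac12\int_0^1\mathbb E_{G'}\langle\nabla Y(G),\nabla Y(G_q)\rangle\,dq$. By Eq. (3), $\mathbb E\Theta(G)=\operatorname{Var}Y$ and
$$\frac d{du}\ln\mathbb Ee^{u(Y-\mathbb EY)}=u\,\mathbb E\Theta(\tilde G),$$
with $\tilde G$ as in Eq. (4). It suffices to prove
$$|\mathbb E\Theta(\tilde G)-\mathbb E\Theta(G)|\le C\sqrt{|u|/N}.\tag{10}$$
Since $|\Theta|\le2$, we may assume $0<|u|\le N$.

At an invertible matrix $X$ we have $\nabla Y=a-xb$. Here $a=U(X)/\sqrt N$, $U(X)$ is the unitary polar factor, and $b=X/\|X\|_2$. Couple $G$ and $\tilde G$ by Eq. (4), and take $G'$ independent of both. Let $(X,\tilde X)$ be either $(G,\tilde G)$ or $(G_q,\tilde G_q)$. In both cases $X$ is standard Gaussian and $\mathbb E\|X-\tilde X\|_2^2\le u^2$. We mark quantities evaluated at $\tilde X$ by a tilde.

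First, $\|b-\tilde b\|_2\le2\|X-\tilde X\|_2/\|X\|_2$. The Cauchy-Schwarz inequality and the independence of $b$ and $\|X\|_2$ give
$$\mathbb E\|b-\tilde b\|_2\le C|u|/N,\qquad\mathbb E\|b\|_\infty^2\le C/N.\tag{11}$$

Next, for $\eta>0$, let $U_\eta(X)$ be obtained from $X$ by replacing each singular value $s_i$ with $\min(s_i/\eta,1)$. This is the nearest point to $X/\eta$ in the operator norm unit ball. Hence $U_\eta$ is $1/\eta$-Lipschitz in $\|\cdot\|_2$. Put
$$d(X)=\|U(X)-U_\eta(X)\|_1=N-\|U_\eta(X)\|_1=\sum_i(1-s_i/\eta)_+.$$
Both $\|U_\eta(X)-U_\eta(\tilde X)\|_1$ and $|d(X)-d(\tilde X)|$ are at most $\sqrt N\|X-\tilde X\|_2/\eta$. Therefore
$$\|U(X)-U(\tilde X)\|_1\le2d(X)+2\sqrt N\|X-\tilde X\|_2/\eta.$$

To bound $d(X)$, let $J=(XX^\dagger+\eta^2)^{-1}$. Since $(1-t)_+\le1/(1+t^2)$ for $t\ge0$, we have $d(X)\le\eta^2\operatorname{Tr}J$. Gaussian integration by parts gives
$$N\ge\mathbb E\operatorname{Tr}X^\dagger JX=\mathbb E\big[\operatorname{Tr}J\,(N-\operatorname{Tr}X^\dagger JX)\big]=\eta^2\,\mathbb E(\operatorname{Tr}J)^2.$$
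Thus $\mathbb Ed(X)^2\le\eta^2N$. Choosing $\eta=\sqrt{|u|}$, we obtain
$$\big(\mathbb E\|a-\tilde a\|_1^2\big)^{1/2}\le4\sqrt{|u|}.\tag{12}$$

Now remove the tildes in $\langle\tilde a-x\tilde b,\tilde a_q-x\tilde b_q\rangle$ one at a time, where the subscript $q$ refers to the second pair. Start with $\tilde b$ and $\tilde b_q$. In each case the other factor has Hilbert-Schmidt norm at most 2, so the expected change is at most $C|u|/N$ by Eq. (11).

Then treat $\tilde a$ and $\tilde a_q$. The other factor now has operator norm at most $N^{-1/2}+\|b_q\|_\infty$ or $N^{-1/2}+\|b\|_\infty$. By Hölder's inequality and Eqs. (11) and (12), the expected change is at most $C\sqrt{|u|/N}$. Integrating over $q$ proves Eq. (10). ∎

### C. Large deviations

We first construct the optimal distributions of singular values. The families used are of the kind that appear in Ref. [7].

**Proposition 4.** *For each $x\in(0,1)$ there are a probability measure $\nu_x$ on $[0,\infty)$ and constants $\ell$, $A\ge0$ and $B$ such that:*

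1. $\int y\,d\nu_x=x$ *and* $\int y^2d\nu_x\le1$, *with equality if $A>0$;*
2. $V_{\nu_x}(y)\le\ell+Ay^2+By$ *for all $y\ge0$, with equality on the support of $\nu_x$;*
3. $B(x-x_0)\le0$, *and $B=0$ at $x=x_0$;*
4. $\Sigma(\nu_x)=-\frac12-I(x)$.

*The support of $\nu_x$ and the $L^2$ norm of its density are bounded uniformly for $x\in[\delta,1-\delta]$. The function $I$ is convex and is positive except at $x_0$.*

*Proof.* We begin with a consequence of properties 1 and 2. They give $\Sigma(\nu_x)=\ell+A+Bx$. By Eq. (5), any $\nu'$ with mean $x'$ and second moment at most 1 then satisfies
$$\Sigma(\nu')\le\Sigma(\nu_x)+2B(x'-x),\tag{13}$$
with equality only if $\nu'=\nu_x$. So $x$ determines the measure. Once the measures are constructed, Eq. (13) also gives the convexity and positivity of $I$, because $I(x_0)=0$.

*The range $x\le x_0$.* Let $\omega_t$ be the law of $t\cos\theta$, with $\theta$ uniform on $[0,\pi/2]$. Its first two moments are $2t/\pi$ and $t^2/2$. Its potential is $2\ln(t/2)$ for $y\le t$, and $2\ln(t/2)+2\operatorname{arcosh}(y/t)$ for $y>t$. For $w>0$ and $p\in[0,1]$, put
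$$\nu=\int_0^w\Big(\frac pw+\frac{2(1-p)t}{w^2}\Big)\omega_t\,dt.$$
Its density on $[0,w]$ is $\frac{2p}{\pi w}\operatorname{arcosh}\frac wy+\frac{4(1-p)}{\pi w^2}\sqrt{w^2-y^2}$. Its first two moments are $w(4-p)/(3\pi)$ and $w^2(3-p)/12$.

Since $\int_0^y\operatorname{arcosh}(y/t)\,dt=\pi y/2$ and $\int_0^y2t\operatorname{arcosh}(y/t)\,dt=y^2$, we have
$$V_\nu(y)\le2\ln\frac w2-1-p+\frac{2(1-p)}{w^2}y^2+\frac{\pi p}wy,$$
with equality for $y\le w$. Integrating against $\nu$ gives
$$\Sigma(\nu)=2\ln\frac w2-\frac12-\frac p3-\frac{p^2}6.$$
For $x\le x_c$, take $p=1$ and $w=\pi x$. Then $A=0$, the second moment is at most 1, and we obtain Eq. (6). For $x_c\le x\le x_0$, take $w^2=12/(3-p)$. This gives Eq. (7), in which $x$ decreases from $x_0$ to $x_c$ as $p$ increases.

*The range $x>x_0$.* Fix $k\in(0,1)$. In this part, $\langle\cdot\rangle$ is the average over $\zeta=1-k^2\sin^2\theta$ with $\theta$ uniform. This is the arcsine law on $[1-k^2,1]$. Its moments include $\langle\zeta\rangle=h$, $\langle\zeta^2\rangle=h^2+k^4/8$ and
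$$\langle\zeta^{-1/2}\rangle=\frac{2\mathsf K}\pi,\qquad\langle\zeta^{1/2}\rangle=\frac{2\mathsf E}\pi,\qquad\langle\zeta^{3/2}\rangle=\frac{2[4h\mathsf E-(1-k^2)\mathsf K]}{3\pi}.$$
Let $\chi=\pi/(2\mathsf K)$. Then $D$ is the covariance of $\zeta$ with the increasing function $1-\chi\zeta^{-1/2}$, so $D>0$. Put $W(\xi)=(\xi-2\chi\sqrt\xi)/D$. Using $1-k^2=h^2-k^4/4$, the moments above give
$$\langle W'\rangle=0,\qquad\langle\zeta W'\rangle=1,\qquad\langle\zeta^2W'\rangle=M+h.$$

Let $s(z)=\sqrt{(z-1)(z-1+k^2)}$, with $s(z)\sim z$ at infinity, and define
$$F(z)=s(z)\Big\langle\frac{W'(\zeta)}{z-\zeta}\Big\rangle=\frac1z+\frac M{z^2}+O(z^{-3}).$$
This function is analytic off $[1-k^2,1]$. Since $\langle(z-\zeta)^{-1}\rangle=1/s(z)$, for $\operatorname{Re}z>0$ we have
$$F=W'-sH,\qquad H(z)=\frac\chi D\Big\langle\frac1{\sqrt{z\zeta}\,(\sqrt z+\sqrt\zeta)}\Big\rangle.$$
For $\xi>0$ we have $0<H(\xi)\le1/(D\xi)$. Hence $F$ is the Stieltjes transform of a probability measure $\mu$ on $[1-k^2,1]$, with density $|s|H/\pi$ and mean $M$.

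Let $\Phi(\xi)=\int\ln|\xi-\zeta|\,d\mu(\zeta)$. On $(0,\infty)$ we have $(\Phi-W)'=-H\operatorname{Re}s$. So $\Phi-W$ increases to the left of the support, is constant on it, and decreases to its right.

On the support, $W'(\xi)$ is the principal value of $\int d\mu(\zeta)/(\xi-\zeta)$. Multiplying by $\xi$, integrating and symmetrizing gives $\int\xi W'd\mu=\frac12$. Consequently
$$\int\sqrt\xi\,d\mu=\frac{M-D/2}\chi,\qquad\int W\,d\mu=1-\frac MD.$$
The arcsine law has constant potential $\ln(k^2/4)$ on its support, so $\langle\Phi\rangle=\ln(k^2/4)$. Also $\langle W\rangle=2-h/D$. Since $\Phi-W$ is constant on the support,
$$\int\Phi\,d\mu=\ln\frac{k^2}4-1+\frac{h-M}D.$$

Let $\nu$ be the law of $y=\sqrt{\xi/M}$ under $\mu$. Then $V_\nu(y)=\Phi(My^2)-\ln M$. This yields properties 1, 2 and 4 with $A>0$, $B<0$ and the values in Eq. (8). The support of $\nu$ lies in $[0,M^{-1/2}]$, and its density is at most $2\sqrt M/(\pi D)$.

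It remains to find the range of $x$. As $k\to0$, $\nu$ tends to the point mass at 1, so $x\to1$. As $k\to1$, we have $\mathsf E\to1$ and $\mathsf K\to\infty$ logarithmically. Then $D\to\frac12$, $M\to\frac14$ and $\mathsf K(2M-D)\to\frac43$, so $x\to x_0$. Different values of $k$ give different measures, and hence different $x$ by Eq. (13). Thus $k\mapsto x$ is a decreasing bijection onto $(x_0,1)$. Property 3 and the uniform bounds follow. ∎

The next proof adapts the method of Ben Arous and Guionnet [20], keeping track of the errors.

**Proposition 5.** *For $x\in[\delta,1-\delta]\setminus\{x_0\}$ and $N\ge C_\delta$,*
$$|\ln P_N(x)+N^2I(x)|\le C_\delta N^{3/2}\sqrt{\ln N}.$$

*Proof.* *Upper bound.* For $\eta>0$, let $g(y,z)=\ln|y-z+i\eta|+\ln|y+z+i\eta|$. The representation
$$g(y,z)=2\ln\eta+2\int_0^\infty(1-\cos ty\cos tz)\,e^{-\eta t}\,\frac{dt}t$$
shows that $\iint g\le0$ for compactly supported signed measures of total mass zero. We also have $g(y,z)\ge\ln|y^2-z^2|$ and $g(y,y)\ge\ln(2y\eta)$. By the Cauchy-Schwarz inequality, $\int g(y,z)\,d\nu_x(z)\le V_{\nu_x}(y)+C_\delta\sqrt\eta$.

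Let $\hat\nu$ be the empirical measure of the $y_i$. Applying the sign property to $\hat\nu-\nu_x$ with $\eta=N^{-2}$, we find
$$\ln\Delta(y)\le N^2\iint g\,d\hat\nu\,d\hat\nu-N\ln\eta\le N^2\Big[2\int V_{\nu_x}d\hat\nu-\Sigma(\nu_x)\Big]+C_\delta N\ln N.$$
Put $\tau^2=N^{-1}\sum_iy_i^2$, and suppose that $y$ lies in the tail event with $\tau=1$. By Proposition 4,
$$\int V_{\nu_x}d\hat\nu\le\ell+A+Bf\le\ell+A+Bx=\Sigma(\nu_x).$$
The event is a cone and $\Delta$ is homogeneous. So throughout the event,
$$\Delta(y)\le\tau^{2N^2-N}e^{N^2\Sigma(\nu_x)+C_\delta N\ln N}.$$
In polar coordinates, $\int\tau^{2N^2-N}e^{-N^2\tau^2}dy=e^{-N^2+O(N\ln N)}$. Equation (2) now gives $\ln P_N(x)\le-N^2I(x)+C_\delta N\ln N$.

*Lower bound.* For $x'\in[\delta/2,1-\delta/2]$, define a product measure $Q$ as follows. Draw $y_1,\dots,y_{N-1}$ from $\nu_{x'}$. Draw $y_N$ uniformly from $[y_*,y_*+1]$, where $y_*^2=N(1-\int y^2d\nu_{x'})$.

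By Hoeffding's inequality, with $Q$-probability at least $1-1/N$, both $N^{-1}\sum_iy_i-x'$ and $\tau^2-1$ are $O(\sqrt{\ln N/N})$. Choose $x'$ at distance $C_\delta\sqrt{\ln N/N}$ from $x$, on the side away from $x_0$. For a large enough constant, the tail event then has $Q$-probability at least $1-1/N$.

The uniform bounds of Proposition 4 give
$$\mathbb E_Q\ln Q\le C_\delta N,\qquad\mathbb E_Q\ln\Delta\ge N^2\Sigma(\nu_{x'})-C_\delta N,\qquad\mathbb E_Q\,N\sum_iy_i^2\le N^2+C_\delta N^{3/2}.$$
The relative entropy of $Q$ with respect to the density (2) is therefore at most $N^2I(x')+C_\delta N^{3/2}$. By data processing, it is at least $-(1-1/N)\ln P_N(x)-\ln2$. Being convex, $I$ is locally Lipschitz, so replacing $I(x')$ by $I(x)$ costs at most $C_\delta N^{3/2}\sqrt{\ln N}$. ∎

### D. Proof of Theorem 1 and typicality of the distances

Pass to a subsequence along which $\sigma_N\to\sigma$. Let $x_N\to x_0$ with $a_N=N|x_N-m_N|\to\infty$. By Proposition 2, $a_N\sim N|x_N-x_0|$. By Eq. (9), the tail event is $\pm(Y-\mathbb EY)\ge a_Nr/N$.

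Since $a_N/N\to0$, Proposition 3 gives $a_N^{-2}\ln\mathbb Ee^{ta_N(Y-\mathbb EY)}\to\sigma^2t^2/2$. The Gärtner-Ellis theorem yields
$$\frac{\ln P_N(x_N)}{N^2(x_N-x_0)^2}\to-\frac1{2\sigma^2}.\tag{14}$$

Expanding Eq. (7) at $p=0$ gives $x_0-x\sim2p/(9\pi)$ and $I\sim p^2/9$. Hence $I(x_0-\varepsilon)\sim9\pi^2\varepsilon^2/4$ as $\varepsilon\downarrow0$. For $x_N=x_0-N^{-1/5}$, the error in Proposition 5 is negligible, so the limit in Eq. (14) equals $-9\pi^2/4$. Thus $\sigma^2=2/(9\pi^2)$ along every subsequence, and $\sigma_N^2$ converges to this value.

The same comparison at $x=x_0+\varepsilon$, with $N=\lceil\varepsilon^{-5}\rceil$ and $\varepsilon\downarrow0$, gives $I(x_0+\varepsilon)\sim9\pi^2\varepsilon^2/4$.

To finish (a), take $x=m_N+z/N$ with $z$ fixed. By Proposition 3, $Y-\mathbb EY$ converges in law to a centered Gaussian of variance $\sigma^2$. The event $N(f-m_N)\le z$ is the event $Y-\mathbb EY\le zr/N$. Proposition 2 lets us replace $m_N$ by $x_0$.

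For (b), take $x=m_N\pm\varepsilon$. We may assume $x\in[0,1]$, since otherwise the event is empty. The numbers $\sigma_N$ are positive and have a positive limit, so they are bounded below. Apply Markov's inequality and Proposition 3 with $u=\pm N\varepsilon/\sigma_N^2$. The logarithm of the probability is at most
$$-\frac{\varepsilon^2}{2v_N}\Big(\frac{2r}N-1-C\varepsilon^2-C\sqrt\varepsilon\Big).$$
Since $2r/N\ge2-N^{-2}$ and $\varepsilon\le1$, this proves (b).

For (c), consider any sequence with $x_N\in[\delta,1-\delta]$ and $N|x_N-x_0|\to\infty$. We must show that $\ln P_N(x_N)\sim-N^2I(x_N)$, and we may assume that $x_N$ converges. If the limit differs from $x_0$, use Proposition 5 and the positivity of $I$. If it equals $x_0$, use Eq. (14) and the expansion of $I$. ∎

Through Eq. (1), Theorem 1 gives the tails of all three distances and of the negativity. Linearizing Eq. (1) at $x_0$ gives the following case.

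**Corollary 6.** *Let $\varepsilon\to0$ and $N\varepsilon\to\infty$. Then*
$$\ln\Pr\{|X-\mathbb EX|\ge\varepsilon\}\sim-c_XN^2\varepsilon^2,$$
*where $c_X=81\pi^4/1024$ for $X=\mathcal N^s$, $c_X=81\pi^4/4096$ for $\mathscr D^2_{\rm HS}$, $c_X=81\pi^4/16384$ for $\mathscr D^2_{\rm Tr}$, and $c_X=9\pi^2/16$ for $\mathscr D^2_{\rm B}$.*

For the negativity this constant is about $7.7$, against $0.083$ in Ref. [2]. We also note that $\mathbb E\mathscr D_{\rm B}^2\to2-16/(3\pi)\approx0.30$. This agrees with Ref. [3], rather than with the value near 2 reported in Ref. [2].

## IV. Typicality of the $l_1$ norm of coherence of random mixed states

Let $\rho$ be the $N$-dimensional marginal of a Haar random state on $\mathbb C^N\otimes\mathbb C^n$. Pure states correspond to $n=1$, and the Hilbert-Schmidt measure to $n=N$. Put $\gamma=\Gamma(n+\frac12)/\Gamma(n)$ and $\kappa=\gamma^2/n$.

**Theorem 7.** *For all $N\ge2$ and $n\ge1$,*
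$$\mathbb EC_{l_1}=\frac{N-1}2\sqrt{\frac{\pi\kappa}n},$$
$$\operatorname{Var}C_{l_1}=\frac{N-1}{Nn+1}\Big[2-\pi+\frac{\pi\kappa}2+\pi(N-1)\Big(1-\kappa-\frac\kappa{4n}\Big)\Big].$$
*Let $N\to\infty$, with $n=n(N)$ arbitrary. Then $C_{l_1}/\mathbb EC_{l_1}\to1$ in probability. The difference $C_{l_1}-\mathbb EC_{l_1}$ tends to zero in probability if and only if $n/N^{1/3}\to\infty$.*

*Proof.* Take independent standard Gaussian vectors $g_1,\dots,g_N\in\mathbb C^n$. Put $r_i=\|g_i\|$ and $T=\sum_ir_i^2$. We can realize the state as $\rho_{ij}=\langle g_j|g_i\rangle/T$, and $\rho$ is independent of $T$ [14]. The moments we need are
$$\mathbb ET=Nn,\quad\mathbb ET^2=Nn(Nn+1),\quad\mathbb Er_i=\gamma,\quad\mathbb Er_i^3=\gamma\big(n+\tfrac12\big).$$
Given $g_i$, the variable $|\langle g_j|g_i\rangle|$ has mean $\beta r_i$, where $\beta=\sqrt\pi/2$, and second moment $r_i^2$. Hence $Nn\,\mathbb EC_{l_1}=N(N-1)\beta\gamma$, which is the first formula.

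We now use Hoeffding's decomposition [21]. Put
$$e_{ij}=|\langle g_j|g_i\rangle|-\beta(r_i+r_j-\gamma),\qquad\phi(t)=2t-\gamma-\gamma t^2/n.$$
Then
$$T\,(C_{l_1}-\mathbb EC_{l_1})=2\sum_{i<j}e_{ij}+\beta(N-1)\sum_i\phi(r_i).\tag{15}$$
We have $\mathbb E\phi(r_i)=0$, and $e_{ij}$ has conditional mean zero given either vector. So all the summands are orthogonal. Their second moments are
$$\mathbb Ee_{ij}^2=n\Big(1-\frac\pi2+\frac{\pi\kappa}4\Big),\qquad\mathbb E\phi(r_i)^2=4n\Big(1-\kappa-\frac\kappa{4n}\Big).$$
Squaring Eq. (15) and using independence gives the variance.

Both second moments are positive for every $n$. Since $\kappa=1-\frac1{4n}+\frac1{32n^2}+O(n^{-3})$, they are of exact orders $n$ and $1/n$. Thus $\operatorname{Var}C_{l_1}$ is comparable to $1/n+N/n^3$, uniformly in $N$ and $n$, while the squared mean is comparable to $N^2/n$. Chebyshev's inequality proves the two convergence statements.

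For the converse, suppose that $n^3=O(N)$ along a subsequence. The ratio of the variances of the first and second sums in Eq. (15) is $O(n^2/N)$, which tends to zero. Up to an additive constant, $\phi(t)=-(\gamma/n)(t-n/\gamma)^2$. The variable $r_i-n/\gamma$ has a bounded eighth moment by Gaussian concentration. Hence $\mathbb E\phi^4\le C/n^2\le C(\mathbb E\phi^2)^2$, and Lyapunov's central limit theorem applies to the second sum.

Since $T/(Nn)\to1$ in probability, the standardized $C_{l_1}$ is asymptotically Gaussian. Its variance is bounded away from zero, so $C_{l_1}-\mathbb EC_{l_1}$ does not tend to zero. ∎

At $n=1$ we recover the mean $(N-1)\pi/4$ of Ref. [2] and obtain a proof of the non-concentration asserted there. The coefficient $16-5\pi$ in the variance formula of that work should read $\pi(16-5\pi)$.

## V. The $l_1$ norm and the relative entropy of coherence of arbitrary states

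We prove the conjecture of Ref. [13] in the more general setting of block coherence.

**Theorem 8.** *Let $\rho$ be a state on a finite-dimensional space, and let $\{\Pi_i\}$ be orthogonal projectors summing to the identity. Put $\rho^{\rm(d)}=\sum_i\Pi_i\rho\Pi_i$. Then*
$$S(\rho^{\rm(d)})-S(\rho)\le\sum_{i\ne j}\|\Pi_i\rho\Pi_j\|_1.$$
*In particular, $C_r(\rho)\le C_{l_1}(\rho)$ for every state.*

*Proof.* By continuity we may assume $\rho>0$. Put
$$X=\rho-\rho^{\rm(d)},\qquad\rho_t=(1-t)\rho^{\rm(d)}+t\rho,\qquad H_t=\ln\rho_t-\ln\rho^{\rm(d)}.$$
Since $\operatorname{Tr}X=\operatorname{Tr}X\ln\rho^{\rm(d)}=0$, differentiating $\operatorname{Tr}\rho_t\ln\rho_t$ gives
$$[S(\rho^{\rm(d)})-S(\rho)]\ln2=\int_0^1\operatorname{Tr}XH_t\,dt.\tag{16}$$
We bound each off-diagonal block of $H_t$ for $0\le t<1$.

The logarithm is operator monotone and $\rho_t\ge(1-t)\rho^{\rm(d)}$. Hence $H_t\ge\ln(1-t)$.

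Fix $i\ne j$, and write $[A]$ for the compression of $A$ to the range of $\Pi_i+\Pi_j$. With $Z=\Pi_i-\Pi_j$, we have $2[\rho^{\rm(d)}]-[\rho]=Z[\rho]Z\ge0$. Therefore $[\rho_t]\le(1+t)[\rho^{\rm(d)}]$. The logarithm is operator concave, so $[\ln A]\le\ln[A]$ for $A>0$ [22]. It follows that
$$[\ln\rho_t]\le\ln[\rho_t]\le\ln(1+t)+[\ln\rho^{\rm(d)}],$$
where we used that $\rho^{\rm(d)}$ is block diagonal.

Thus the spectrum of $[H_t]$ lies between $\ln(1-t)$ and $\ln(1+t)$. Subtracting the midpoint of this interval does not change the off-diagonal block, so
$$\|\Pi_jH_t\Pi_i\|_\infty\le\frac12\ln\frac{1+t}{1-t}.$$
By Hölder's inequality,
$$\operatorname{Tr}XH_t\le\frac12\ln\frac{1+t}{1-t}\,\sum_{i\ne j}\|\Pi_i\rho\Pi_j\|_1.$$
Finally, $\int_0^1\frac12\ln\frac{1+t}{1-t}\,dt=\ln2$, and Eq. (16) gives the theorem. ∎

Combining this with $C_r\le\log_2(1+C_{l_1})$ [12] gives the inequality asked for in Ref. [2].

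**Corollary 9.** *Every state satisfies $C_{l_1}\ge\max\{C_r,\,2^{C_r}-1\}$.*

Theorem 8 is tight for every value $b\in[0,1]$ of $C_{l_1}$. Equality holds for a mixture of a maximally coherent qubit state, with weight $b$, and an orthogonal basis state [12].

## VI. Conclusion

We have replaced the Lévy bound on the distance of a random pure state from the maximally entangled states by matching upper and lower bounds on the exponent. A single explicit function governs deviations from just above the scale $1/N$ to order one, and on the scale $1/N$ the fluctuations are Gaussian. For coherence, we have found the first two moments of the $l_1$ norm under every induced measure, located its concentration threshold at $n\sim N^{1/3}$, and proved $C_r\le C_{l_1}$ for all states.

Some questions remain. Theorem 1 assumes subsystems of equal dimension, its part (c) excludes $x\to0$ and $x\to1$, and we have not computed the absolute constant in part (b). It would also be interesting to find the largest value of $C_r$ compatible with a given noninteger $C_{l_1}>1$.
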